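\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\eq[1]{Eq.~(\ref{#1})}
\newcommand\mpl{M_{\rm Pl}}
\newcommand\pa{\partial}
\newcommand\re{{\rm Re}\,}
\newcommand\G{{\cal G}}

\begin{document}

\title{When a symmetry protects inflation from non-renormalizable terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lyth showed that non-renormalizable terms with cutoff $M$ give
$|\eta|\sim(\mpl/M)^2$ even in $D$-term inflation, and that a discrete
symmetry can forbid the offending term in the usual hybrid model.
I consider arbitrary tree-level $N=1$ supergravity with an arbitrary compact
symmetry. The symmetry can fix $\eta$ only if the energy comes entirely
from the Fayet-Iliopoulos term of an unbroken gauged $R$ symmetry.
At a symmetric point with one gauged $U(1)$, a necessary and sufficient
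condition is found, and $\eta$ is the $R$ charge of the inflaton.
If the $R$ symmetry commutes with the gauge group, stability and anomaly
cancellation require at least 76 chiral multiplets, and this bound is
attained. Finally I construct an anomaly-free model in which no global or
discrete symmetry is imposed. Every gauge-invariant term is allowed in
$K$, $W$ and $f$, but none has an effect enhanced by $\mpl/M$.
The spectral index agrees with observation, and inflation ends without a
string-forming transition.
\end{abstract}
\maketitle

{\bf 1.}~~ Slow-roll inflation is governed by two small parameters,
\be
\epsilon=\tfrac12 (V'/V)^2,\qquad \eta=V''/V .
\ee
The reduced Planck mass $\mpl$ is set equal to 1, except where it is shown
for emphasis. The curvature perturbation has spectrum
${\cal P}=H^2/8\pi^2\epsilon$, where $3H^2=V$, and spectral index
$n=1+2\eta-6\epsilon$. Observation gives ${\cal P}=2.1\times10^{-9}$, with
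$n=0.965\pm0.004$ from Planck \cite{planck} and $n=0.974\pm0.003$ when ACT,
lensing and baryon acoustic data are included \cite{act}.
In a small-field model $\epsilon$ is negligible. What has to be explained
is therefore a small but nonzero number, $\eta\simeq-0.015$.

\bigskip
{\bf 2.}~~ At the level of two derivatives, a supergravity theory is
specified by its symmetry, its K\"ahler potential $K$, its superpotential
$W$ and its gauge kinetic function $f_{ab}$. These functions are expected
to contain every term that the symmetry allows, suppressed by a cutoff
$M\lesssim\mpl$. When the $F$ term drives inflation, the quartic terms of
$K$ contribute an amount of order $(\mpl/M)^2$ to $\eta$ \cite{cllsw}.
$D$-term inflation was proposed as a cure \cite{stewart,bdh}.

Lyth \cite{lyth} noticed that the difficulty returns through the quadratic
term of $f$. Because $f$ is holomorphic, he could forbid that term with a
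$Z_N$ symmetry, $N\geq3$. Kolda and March-Russell \cite{kmr} showed that
higher powers must be forbidden too, when the gauge coupling has a typical
value.

Later work concerned the Fayet-Iliopoulos (FI) term itself. If it is
field-dependent, stabilizing the relevant modulus was found to disturb
inflation in the models studied \cite{moduli}. If it is constant, the
$U(1)$ is an $R$ symmetry \cite{bdkv}, the FI term is quantized
\cite{quant}, and the anomalies are hard to cancel \cite{anom,efk}.
The charges that cancel them may conflict with stability \cite{agk}.
Catino, Villadoro and Zwirner \cite{cvz} nevertheless found an
anomaly-free de Sitter model with 24 chiral multiplets and a nonzero $F$
term. They made other models anomaly-free by adding 130 multiplets with
non-negative $R$ charges.

Here I ask when a symmetry can fix $\eta$ at all. Section 3 gives a
necessary condition, which holds whether or not the symmetry is broken.
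Section 4 gives the exact criterion at a symmetric point, containing
Lyth's $Z_N$ as a special case. Section 5 finds the smallest consistent
field content. The criterion allows a protected $\eta$ to be nonzero, and
Section 6 uses this to build a model that needs no discrete symmetry.
As in \cite{lyth}, all statements refer to the tree-level potential, with
$K$, $W$ and $f$ arbitrary.

\bigskip
{\bf 3.}~~ Write a gauge transformation of the scalars as
$\delta z^i=i\theta^ak_a^i$. The potential is \cite{bdkv}
\be
V=V_F+V_D,\qquad V_F=|F|^2-3e^K|W|^2,\qquad V_D=\tfrac12D^aP_a .
\ee
Here $F^i=e^{K/2}K^{i\bar j}\,\overline{\nabla_jW}$ with
$\nabla_iW=W_i+K_iW$, and $D^a=[(\re f)^{-1}]^{ab}P_b$. Norms are taken
with $K_{i\bar j}$. The real functions $P_a$ satisfy
\be
\pa_{\bar j}P_a=K_{i\bar j}k_a^i,\qquad k_a^i\nabla_iW=P_aW .
\label{gi}
\ee
To allow for the Green-Schwarz mechanism, $f_{ab}$ transforms as a tensor
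only up to a shift $i\theta^cC_{ab,c}$. For each $c$, $C_{ab,c}$ is a
constant real gauge-invariant tensor. I define
\be
Y^i=D^ak_a^i .
\ee

Let $\G$ be the symmetry group that is imposed, including the gauge group.
It is assumed to be compact. It may have global, discrete and $R$ factors,
and it may act nonlinearly. Let $p$ be a stationary point with $V>0$.
Choose coordinates with $z=0$ at $p$ and $K=|z|^2+O(z^3)$. The quadratic
part of $V(z)/V(p)$ vanishes along the orbit of $p$ under $\G$, which
corresponds to the Goldstone modes. Its eigenvalues in the normal
directions, relative to $|z|^2$, are the values of $\eta$ at $p$.

Call a value $\eta_0$ {\em protected} if it is such an eigenvalue, and
remains one under every sufficiently small change of $K$, $W$ and $f$
that respects $\G$ and leaves $p$ stationary. Lyth's $Z_N$ protects
$\eta_0=0$ in this sense.

\medskip\noindent
{\em Result 1. If any value of $\eta$ is protected at $p$, then
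$F=W=Y=0$ there. The generator $Q=D^aT_a/V$ is then an unbroken gauged $R$
symmetry under which $W$ has charge 2, and $V=2g^2$, where $g$ is its gauge
coupling.}
\medskip

To prove this, add $th$ to $K$, with $h$ real and invariant. Then $P_a$
changes by $tk_a^ih_i$, and to first order in $t$
\be
\delta V=t\left[hV_F+2\re(e^{K/2}WF^ih_i)
-h_{i\bar j}F^i\bar F^{\bar j}+Y^ih_i\right].
\label{dv}
\ee
For the two choices of $h$ made below, higher orders in $t$ are $O(z^4)$.
Both choices are built from the squared distance $\rho$ to the orbit of $p$.
Near the orbit this is smooth and invariant. It can be normalized so that
$\rho=|\Pi z|^2+O(z^3)$, where $\Pi$ is the real orthogonal projection on
the normal directions.

Suppose first that $F\neq0$, and take $h=\rho^2$. Then
\be
\delta V=-t\left[\left(|\Pi F|^2+|\Pi iF|^2\right)\rho
+2|F^i\rho_i|^2\right]+O(z^3).
\label{dvf}
\ee
Some complex multiple of $F$ is normal to the orbit. If $W(p)\neq0$ this is
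because $WF$ is along the gradient of the invariant $e^K|W|^2$.
If $W(p)=0$ it is because $W$ vanishes on the whole orbit, so that
$W_iz^i=0$ for every tangent vector $z$. The round bracket in \eq{dvf} does
not depend on the phase of $F$, and is therefore at least $|F|^2$.
Thus $p$ stays stationary, the metric at $p$ is unchanged, and each of the
ordered eigenvalues falls with $t$ at a rate of at least $|F|^2/V$.
Each can equal $\eta_0$ for at most one $t$, so nothing is protected.

We may now set $F=0$. Since $V>0$ some $P_a$ is nonzero, and \eq{gi} gives
$W=0$. The function
\be
\sigma=Y^i\rho_i=\re\langle\Pi Y,z\rangle+O(z^2)
\ee
is real and invariant. With $h=\sigma\rho$ the first three terms of \eq{dv}
are $O(z^3)$, leaving
\be
\delta V=t\left[\tfrac12|\Pi Y|^2\rho+\sigma^2\right]+O(z^3).
\label{dvy}
\ee
Again every eigenvalue moves, unless $Y$ is tangent to the orbit.

It remains to see that a tangent $Y$ vanishes. Stationarity gives
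\be
0=Y^i\pa_iV=|Y|^2-\tfrac14D^aD^bY^i\pa_if_{ab}
=|Y|^2-\tfrac14C_{ab,c}D^aD^bD^c .
\label{stat}
\ee
The tensor part of the variation of $f$ has dropped out because $D^aT_a$
commutes with itself. Let $\hat f_{ab}$ be the projection of $f_{ab}$ on the
gauge-invariant tensors, so that $Y^i\pa_i\hat f_{ab}=C_{ab,c}D^c$.
The identity component of $\G$ acts on the gauge algebra by inner
automorphisms, so $\re\hat f$ is locally constant along the orbit.
A tangent $Y$ therefore has $C_{ab,c}D^c=0$, and \eq{stat} gives $Y=0$.

This says that $Q$ is unbroken. By \eq{gi} the charge of $W$ is
$D^aP_a/V=2$, and $g^{-2}=\re f_{ab}D^aD^b/V^2=2/V$. That completes the
proof.

The proof also gives the size of the effect. The term $\rho^2/M^2$ in $K$
shifts every $\eta$ by at least $(\mpl/M)^2|F|^2/V$. If $F=0$, but a single
$U(1)$ has a Green-Schwarz mass $m_A$, then $Y$ is normal and
$|Y|=m_A\sqrt V$. The cubic term $\sigma\rho/(|Y|M)$ then shifts every $\eta$
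by at least $(\mpl/M)\,m_A/(2\sqrt3H)$. No compact symmetry forbids either
term.\footnote{Their coefficients may be small for some other reason, as
happens for the pseudo-Goldstone boson of an accidental symmetry
\cite{pngb}. That is a different mechanism, and Result 1 does not exclude
it.}

\bigskip
{\bf 4.}~~ Consider now any point with $F=W=Y=0$ and $V>0$. Choose the $z^i$
to have definite charges $r_i$ under $Q$. With $D^a$ frozen at its value at
$p$, define $\ell_a(z)=P_a(z)-\re f_{ab}(z)D^b$, which vanishes at $p$.
Then, identically,
\be
V_D(z)=D^aP_a(z)-\tfrac12\re f_{ab}(z)D^aD^b
+\tfrac12\,\ell\,(\re f)^{-1}\ell .
\ee
Also $D^aP_a(z)=V(p)\,(2+\sum r_iz^iK_i)$. The quadratic part of the
potential is therefore
\be
V(p)\sum_ir_i|z^i|^2+\sum_i|W_{ij}z^j|^2
-\tfrac14\re\!\left(D^aD^bf_{ab,ij}z^iz^j\right)
+\tfrac12\,\ell\,(\re f)^{-1}\ell .
\label{mass}
\ee
The third term is the one found in \cite{lyth}.

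For the rest of this section I take $p$ to be the origin, fixed by all of
$\G$, and suppose that the gauge group has one $U(1)$ factor. I also suppose
that no field is a singlet of $\G$, so that the origin is always stationary.
Let $\chi$ be the one-dimensional representation carried by $W$. For an
irreducible representation $u$ of $\G$, let $\nu(u)$ be its multiplicity
among the scalars, and $a(u)$ its multiplicity in the complexified gauge
algebra.

\medskip\noindent
{\em Result 2. A value $\eta_0$ with $|\eta_0|<1$ is protected at the origin
if and only if $W$ is charged under the $U(1)$, $\nu(\chi)=0$, and there is
an irreducible $u$ with $R$ charge
\be
r(u)=\eta_0
\ee
such that either

(i) $\nu(u)>\nu(\bar u)+\nu(\bar u\chi)+a(u)$, or

(ii) $u$ is pseudoreal, $\nu(u)$ is odd and $\nu(\bar u\chi)=a(u)=0$.}
\medskip

The first two requirements follow from Result 1, since $\nu(\chi)\neq0$
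would allow a small linear term in $W$. When they hold, \eq{mass} is valid
for all couplings. It splits into blocks, each containing the copies of some
$u$ and of $\bar u$.

Suppose that (i) holds, and consider a linear combination $z$ of the copies
of $u$. The equations
\be
D^aD^bf_{ab,ij}z^j=0,\qquad W_{ij}z^j=0,\qquad D^bf_{ab,i}z^i=0
\ee
impose at most $\nu(\bar u)$, $\nu(\bar u\chi)$ and $a(u)$ conditions
respectively on its $\nu(u)$ coefficients. There is a nonzero solution,
and by \eq{mass} it has $\eta=r(u)$. In case (ii) only the first equation
is nontrivial. It involves an antisymmetric matrix of odd order, so again
there is a solution.

Conversely, suppose that $\eta_0$ is protected. Hold $K$ and $f_{ab}(0)$
fixed, divide \eq{mass} by $V(p)$ and subtract $\eta_0|z|^2$. The determinant
of the resulting form is a product over blocks of polynomials in the real
and imaginary parts of $W_{ij}$, $f_{ab,i}$ and $f_{ab,ij}$. It vanishes on
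an open set, so one factor vanishes identically. Setting the couplings to
zero shows that this block has $r(u)=\eta_0$, after exchanging $u$ and
$\bar u$ if necessary. If $\eta_0=0$ we can also arrange that
$\nu(u)\geq\nu(\bar u)$. It is now enough to make the block nonsingular
when (i) and (ii) both fail.

For complex $u$, use $f_{ab,ij}$ to pair as many copies of $u$ as possible
with copies of $\bar u$. Each pair gives a Hermitian $2\times2$ matrix with
diagonal $(0,-2\eta_0)$ and nonzero off-diagonal entries, which is
nonsingular. Unpaired copies of $\bar u$ occur only if $\eta_0\neq0$, and
they have the entry $-2\eta_0$. There are at most $\nu(\bar u\chi)+a(u)$
unpaired copies of $u$. Each can be given a positive entry, either by its
own mass partner in $W$ or by its own linear term in $D^bf_{ab}$.
(The partners are distinct from $u$ because $|\eta_0|<1$.) For real $u$,
the term $f_{ab,ij}$ lifts each copy separately. For pseudoreal $u$ it lifts
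them in pairs, and a remaining copy can be lifted as before unless (ii)
holds. This proves the result.

Lyth's symmetry is case (i) with $\nu(u)=1$ and $r(u)=0$. Case (ii) is a
different way of getting $\eta=0$, realized for instance by a doublet of the
quaternion group. The most useful feature, though, is that $r(u)$ need not
vanish. The symmetry can fix $\eta$ at a small nonzero rational value.

\bigskip
{\bf 5.}~~ Since $Q$ leaves $p$ fixed, no function of the scalars that is
regular at $p$ can shift under it. Its anomalies must therefore cancel
without a Green-Schwarz term. Suppose that $Q$ commutes with the gauge
group, which means that the non-abelian $D^a$ vanish. Let there be $d$
vector multiplets and $n_c$ chiral multiplets. The gravitino and the
gauginos have charge 1, and the other fermions have charge $x_i=r_i-1$.
The cubic and gravitational anomalies vanish if and only if
\cite{anom,efk,cvz}
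\be
\sum_ix_i^3=-3-d,\qquad \sum_ix_i=21-d .
\label{anomaly}
\ee
The following applies to any point with $F=W=Y=0$ and $V>0$, stationary or
not. In particular it applies along the valley of a hybrid model.

\medskip\noindent
{\em Result 3. Suppose that $Q$ commutes with the gauge group, that its
anomalies cancel, and that no charged direction has $\eta<-\delta$, where
$\delta\geq0$. If $n_-$ fields have $r_i<-\delta$, then
\be
n_c-2n_-\;\geq\;\frac{3(21-d)}{1+\delta}+\frac{4(3+d)}{(1+\delta)^3}.
\label{bound}
\ee
In particular, without tachyons $n_c\geq75+d+2n_-\geq76$. The value 76 is
attained by a theory in which $\eta=0$ is protected.}
\medskip

Restrict \eq{mass} to the fields with a given charge $r<-\delta$. The last
two terms vanish there, because $f_{ab}$ and $\ell_a$ are invariant under
$Q$. The assumed bound on $\eta$ then requires $W_{ij}$ to have no null
vector among these fields. There are consequently at least as many fields
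with charge $2-r$. A pair with charges $r$ and $2-r$ does not contribute to
\eq{anomaly}, so we can discard $n_-$ such pairs.

Each remaining field has $x\geq-y$, where $y=1+\delta$. Hence
\be
0\leq(x+y)(2x-y)^2=4x^3-3y^2x+y^3 .
\ee
Summing over these fields and using \eq{anomaly} gives \eq{bound}.

For $\delta=0$, equality holds exactly when each remaining $r_i$ is 0 or
$3/2$. By \eq{anomaly} there are then $11+d$ of the former and 64 of the
latter. For $d=1$ one checks that $64/2-12=20$ and $64/8-12=-4$.
Give the twelve neutral fields unit charge under a $Z_N$ with $N\geq3$.
By Result 2 they have a protected $\eta=0$, and by \eq{mass} the other
fields have $\eta=3/2$. This proves the last assertion.

The usual hybrid model has a waterfall field with $r<0$, so it needs at
least 78 chiral multiplets instead of three. That number is reached by
adding the waterfall pair to the example. The bound is not sensitive to
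slowly rolling tachyons: for $d=1$ and $\delta=0.1$ it still gives
$n_c\geq67$. The 24-field model of \cite{cvz} escapes it by having $F\neq0$.

\bigskip
{\bf 6.}~~ Result 2 suggests that the inflaton should carry a small negative
$R$ charge $-\kappa$. Charged inflatons have been considered before
\cite{casas,fklp,acik}. With only one such field, the $D$ term vanishes at
$|z|^2=2/\kappa\gg\mpl^2$, and the form of $K$ has to be known over that
range. I avoid this by passing the motion along a chain of fields whose
charges double at each step. Chains of this kind are familiar from the
clockwork mechanism \cite{clock}. A chain of $U(1)$ factors was applied to
$D$-term inflation in \cite{jmp}.

The only symmetry imposed is the gauged $U(1)_R$. Take $\kappa=17/I$, where
$I$ is a large integer not divisible by 17. The chain consists of
\be
\psi_j:\ r_j=-2^j\kappa\quad(0\leq j\leq L),\qquad
X_j:\ r=2+2^j\kappa\quad(1\leq j\leq L),
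\ee
with $q\equiv2^L\kappa\gg1$. There are also the following spectator fields.
\begin{center}
\begin{tabular}{c|cccccc}
charge $r$\ \ &\ \ $\frac14$\ \ &\ \ $\frac54$\ \ &\ \ $\frac32$\ \ &
\ \ $\frac12+\kappa$\ \ &\ \ $1-\kappa$\ \ &\ \ $\frac32+\kappa$\\ \hline
number\ \ & 35 & 1 & 92 & 1 & 3 & 3
\end{tabular}
\end{center}
All charges are rational, as the quantization of the FI term requires.
Define the weighted averages
\be
\langle r^s\rangle=\frac{\sum_jr_j^{2+s}|\psi_j|^2}{\sum_jr_j^2|\psi_j|^2},
\qquad \bar r=\langle r^2\rangle^{1/2}.
\ee

\medskip\noindent
{\em Result 4. This theory is anomaly-free. Let $K$, $W$ and $f$ be any
functions, regular at the origin, that the gauge symmetry allows, with the
mass terms $m_jX_j\psi_j$ nonzero. Then there is a valley
\be
\psi_j=\mu_jw^{2^j},\qquad \mbox{other fields zero},
\label{valley}
\ee
on which $F=W=0$ and $f$ is constant, and the gradient of $V$ is tangent to
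it. Suppose that the fields are canonically normalized at the origin and
that the third derivatives of $K$ are $O(1/M)$. Then, for $|\psi|\ll M$ and
$\bar r\lesssim1$,
\be
\epsilon=\Big[1+O(|\psi|/M)\Big]\sum_jr_j^2|\psi_j|^2,\qquad
\eta=\langle r\rangle+O(\bar r\,|\psi|/M).
\label{main}
\ee}

Consider first the anomalies. The pairs $(\psi_j,X_j)$ with $j\geq1$ do not
contribute. The first three columns of the table give $\sum x=20$ and
$\sum x^3=-13/4$. The last three, together with $\psi_0$, give
\be
(-\tfrac12+\kappa)^s+3(-\kappa)^s+3(\tfrac12+\kappa)^s+(-1-\kappa)^s ,
\ee
which is 0 for $s=1$ and $-3/4$ for $s=3$, whatever the value of $\kappa$.
Thus \eq{anomaly} holds with $d=1$.

Next come the allowed terms. Every charge is $b/4$ plus an integer multiple
of $\kappa$. The $\psi_j$ have $b=0$, the spectators have $1\leq b\leq6$,
and the $X_j$ have $b=8$. By the choice of $\kappa$, a monomial in $f$ needs
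$\sum b\equiv0$ modulo 17, and a monomial in $W$ needs $\sum b\equiv8$.
No monomial in the $\psi_j$ alone is neutral, because their charges are all
negative. It follows that $f=1/g^2$, up to terms cubic in the fields other
than $\psi_j$. Also $K$ has no term linear in those fields, and up to terms
quadratic in them
\be
W=\sum_{j=1}^LX_jG_j,\qquad
G_j=m_j\psi_j-\lambda_j\psi_{j-1}^2+\cdots .
\ee
The dots stand for the non-renormalizable terms. They form a polynomial in
$\psi_0,\dots,\psi_{j-1}$ with the same charge as $\psi_j$. Solving $G_j=0$
in turn gives $\psi_j\propto\psi_0^{2^j}$, which is \eq{valley}.

On the valley we have exactly
\be
V=\tfrac12g^2P^2,\qquad P=2+k^jK_j,\qquad k^j=r_j\psi_j .
\ee
This is a potential of the massive vector multiplet type \cite{fklp}, but
its shape will be determined by $W$. By \eq{gi} the gradient of $V$ is
$g^2Pk^j$, which is tangent to the valley. With $\tau$ the number of elapsed
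e-folds, the slow-roll equation and the first flatness parameter are
\be
\frac{d\psi_j}{d\tau}=-\frac{2k^j}P,\qquad \epsilon=\frac{4|k|^2}{P^2}.
\label{flow}
\ee
On invariant functions $d/d\tau=-(4/P)k^j\pa_j$, and $k^j\pa_jP=|k|^2$.
The identity $d\ln\epsilon/d\tau=4\epsilon-2\eta$ then gives
\be
\eta=\epsilon+\frac{2}{P|k|^2}\Big(\sum_{ij}K_{i\bar j}\,r_ik^i\bar k^{\bar j}
+\sum_{ilj}K_{il\bar j}\,k^ik^l\bar k^{\bar j}\Big).
\label{exact}
\ee
Now $K_{i\bar j}=\delta_{ij}+O(|\psi|/M)$. By the Cauchy-Schwarz inequality,
the first sum divided by $|k|^2$ is
$\langle r\rangle+O(\bar r|\psi|/M)$. The same inequality gives
$\sum r_j^2|\psi_j|^2\leq\bar r^2|\psi|^2$, so the second sum divided by
$|k|^2$ is also $O(\bar r|\psi|/M)$. Finally
$P-2=O(\bar r|\psi|^2)$ and $\epsilon=O(\bar r^2|\psi|^2)$.
This proves \eq{main}.

Let us work out the predictions. For the renormalizable couplings take
\be
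m_j=m,\qquad \lambda_j=(m/\mu)\beta^{2-j},\qquad
\beta^2=2^{\alpha-2},\qquad \tfrac32\leq\alpha\leq2 .
\ee
Equal couplings correspond to $\alpha=2$. Then $\mu_j=\mu\beta^j$.

One might fear that the repeated squaring amplifies the non-renormalizable
terms of $W$. They change the equations for the valley to
$m\mu_j=\lambda_j\mu_{j-1}^2(1+\Delta_j)$, with
$\Delta_j=O(\mu/\lambda M)$ and $\lambda$ the smallest $\lambda_j$.
Normalize $w$ by holding $\mu_L$ fixed. The shifts $e_j$ in $\ln\mu_j$ then
satisfy
\be
e_L=0,\qquad e_{j-1}=\tfrac12\left[e_j-\ln(1+\Delta_j)\right].
\ee
For $\mu\ll\lambda M$ these can be solved by iteration, and
$|e_j|\leq\max_i|\ln(1+\Delta_i)|$. So there is no amplification.
Since the $r_j$ all have the same sign, $\epsilon$ and $\langle r\rangle$
change only by a fraction $O(\mu/\lambda M)$.

With $P\simeq2$, \eq{flow} gives $|w|^2=e^{-t}$ and $t=2\kappa N$, where $N$
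is the number of e-folds before $|w|$ reaches 1. \eq{main} becomes
\be
\epsilon=\kappa^2\mu^2S_\alpha,\qquad
\eta=-\kappa\frac{S_{\alpha+1}}{S_\alpha},\qquad
S_s=\sum_{j=0}^L2^{sj}e^{-2^jt}.
\ee
For $2^{-L}\ll t\ll1$ the sum can be extended to all integers. The terms
with $j>L$ are exponentially small, and those with $j<0$ add less than
$1/(2^s-1)$. Poisson summation then gives
\be
S_s\simeq\frac1{t^s\ln2}\sum_{l=-\infty}^\infty
\Gamma\!\left(s+\frac{2\pi il}{\ln2}\right)t^{-2\pi il/\ln2}.
\ee
For the values $s\leq3$ needed here, the terms with $l\neq0$ amount to less
than $10^{-3}$ of the total. Thus $\eta=-\alpha/2N$, with $\bar r$ of the
same order, and
\be
n=1-\frac\alpha N,\qquad
\epsilon=\frac{\Gamma(\alpha)}{\ln2}\,\frac{\kappa^2\mu^2}{(2\kappa N)^\alpha}.
\label{pred}
\ee
Slow roll fails at $N\sim1$, so $N$ has its usual meaning to within a few
e-folds. Equal couplings give the tilt $n=1-2/N$ known from plateau models
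\cite{fklp}, although here $K$ has no special form.

For example take $\kappa=17/20000$ and $L=20$, so that $q=891$.
At $N=50$, \eq{pred} runs from $n=0.960$ for $\alpha=2$ to $n=0.970$ for
$\alpha=3/2$. The latter lies between the two measurements quoted in
Section 1. In that case $\epsilon=3.7\times10^{-5}\mu^2$, and the observed
${\cal P}$ requires
\be
H=2.5\times10^{-6}\mu,\qquad g=3.0\times10^{-6}\,\mu/\mpl .
\ee
The scale $\mu$ is free, and $|\psi|<2\mu$ throughout slow roll.

We still have to check that the valley is stable, for which the
renormalizable terms suffice. The phase of $w$ is eaten by the gauge field,
and the spectators have mass-squared at least $3rH^2\geq3H^2/4$.
The supersymmetric masses of the $X_j$, and of the $\psi$ directions
transverse to the valley, are the singular values of the matrix
$\pa G_j/\pa\psi_i$. Its $j$th row has $m$ in column $j$ and $-mc_j$ in
column $j-1$, where
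\be
|c_j|=2\beta|w|^{2^{j-1}},\qquad |c_{j+1}|=|c_j|^2/2\beta .
\ee
The rows with $|c_j|\geq1.1$ are the first $j_0$, for some $j_0\geq0$.
Deleting column $j_0$ leaves two square bidiagonal blocks. In modulus, the
first has diagonal entries at least $1.1m$ and off-diagonal entries $m$.
The second has diagonal entries $m$ and off-diagonal entries below $0.72m$.
All $L$ singular values are therefore at least $m/10$.

The $D$ term lowers a mass-squared by at most $3qH^2$. In the example with
$\alpha=3/2$, the choice $m=0.02\mu$ puts the $\lambda_j$ between $0.016$ and
$0.46$, and $(m/10)^2$ exceeds $3qH^2$ by a factor of more than 200.
The trajectory turns at a rate of at most $\bar rH\sim H/N$, so the
single-field formulas apply.

After slow roll $|w|$ passes 1 and $\psi_L$ comes to dominate. The potential
vanishes at $|\psi_L|^2\simeq2/q$, which is a supersymmetric Minkowski
vacuum. The gauge symmetry is already broken during observable inflation,
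to the same subgroup as in that vacuum. The transition which produces
cosmic strings in the hybrid model is therefore absent.

\bigskip
{\bf 7.}~~ I end with the role of the cutoff. It was stressed in \cite{lyth}
that $M\ll\mpl$ makes the problem worse, because the generic correction to
$\eta$ is $(\mpl/M)^2$. In the model of Section 6 the corrections are
fractional, of order $\mu/M$ and $\mu/\lambda M$. A lower $M$ is met by
lowering $\mu$ and $g$ together, which leaves $n$ and ${\cal P}$ unchanged.
The final vacuum also lies below the cutoff if $q\gg(\mpl/M)^2$.
With equal couplings of order 1, \eq{pred} gives
$H\simeq5\times10^{-6}\mu$, and the valley is stable for $q\ll10^8$.
This leaves room for the value $M\sim10^{-2}\mpl$ considered in \cite{lyth}.

The price is a very small gauge coupling and a wide range of charges.
I have not derived these from string theory, nor included reheating,
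present-day supersymmetry breaking, loops or higher-derivative terms.
The small coupling, however, cannot be avoided by a better model.
By Result 1, every theory with a protected $\eta$ has
$H=\sqrt{2/3}\,g\mpl$. The magnetic weak gravity conjecture would put the
cutoff at or below $g\mpl$, and has for this reason been held against de
Sitter solutions supported by a pure FI term \cite{cvz,cdf}. If that
conjecture is right, Result 1 shows that no compact symmetry can protect
$\eta$ in a supergravity theory with $H\ll M$. Within effective field theory
such protection is possible, and it can give the observed tilt.

\end{document}
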